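\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sit}{\mathbb{S}}
\newcommand{\od}{\omega\cdot\partial_\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\title[KdV equations with arbitrarily large forcing]{Quasi-periodic solutions of fifth and higher order KdV equations with arbitrarily large forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider undamped KdV type equations of order five and higher on the circle, with a polynomial nonlinearity of odd degree and an analytic quasi-periodic force of arbitrary size. If the force is even, or is a travelling wave, we prove that for Lebesgue almost every frequency vector there are infinitely many analytic quasi-periodic solutions with the frequencies of the force. For a force without symmetry the same holds with one additional frequency. The equation contains no small parameter, and the force is not assumed to oscillate fast.
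\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

KAM theory for Hamiltonian partial differential equations began with bounded perturbations, in the work of Kuksin \cite{Ku93} and Wayne \cite{Wa}. Unbounded perturbations were reached through Kuksin's lemma on small-denominator equations with large variable coefficients \cite{Ku97,KP} and its refinement by Liu and Yuan \cite{LY}. Baldi, Berti and Montalto \cite{BBM} then treated quasi-linear forced perturbations of the Airy equation. Sun and Yuan \cite{SY} combined the two techniques for a quasi-linear fifth-order KdV equation driven by a force $\partial_xf(\omega t,x)$.

For a forced equation the basic problem is to find a \emph{response solution}, that is, a solution $U(\omega t,x)$ which is quasi-periodic with the frequencies of the force. The answers in \cite{BBM,SY} carry two restrictions. The force must be small, and $\omega$ must lie in a Cantor set whose measure becomes full only as the force tends to zero. The same is true of recent results such as \cite{Do}. Both restrictions arise because the solution is built near that of the linear problem, which for fifth order dispersion reads
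\begin{equation}\label{lin}
(\omega\cdot\ell+j^5)\,U_{\ell j}=j f_{\ell j},\qquad (\ell,j)\in\Z^\nu\times(\Z\setminus\{0\}).
\end{equation}
Large forces have been studied mainly in two situations.

$\bullet$ When there is one frequency, global methods apply. Bahri and Berestycki \cite{BB} found infinitely many forced vibrations for superquadratic Hamiltonian systems in finite dimension. Tanaka \cite{Ta} did so for the nonlinear string with a rational period, where there are no small divisors. Fabert and Lamoree \cite{FL} allow small divisors for bounded regularizing nonlinearities. These methods concern periodic solutions.

$\bullet$ When the force oscillates fast, the inverse of its frequency is a small parameter. Bianchini, Franzoi, Montalto and Terracina \cite{BFMT} solve the $\beta$-plane equation with a travelling force $\lambda^\alpha f(\lambda\omega t,x)$, $1<\alpha<2$, for a set of $\omega$ of asymptotically full measure as $\lambda\to\infty$. See also \cite{CMT}.

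This leaves the following question. \emph{If the force is fixed, and of any size, is there a response solution for almost every frequency vector?} We study it for
\begin{equation}\label{main}
u_t+\mathcal Du+\partial_xP(u)=\partial_xf(\omega t,x),\qquad x\in\T=\R/2\pi\Z,\quad\omega\in\R^\nu,
\end{equation}
where $\mathcal De^{\ii jx}=\ii\Lambda(j)e^{\ii jx}$. Throughout, $\Lambda$ is an odd real monic polynomial of degree $d\ge5$, and $P$ is a real polynomial of odd degree $2r+1\ge3$ whose leading coefficient has either sign. The equation is Hamiltonian on the space of functions with zero average. The model case is the modified Kawahara equation
\[
u_t+\partial_x^5u+\beta\,\partial_x^3u\pm u^2u_x=\partial_xf(\omega t,x).
\]

Our main result is the following.

\begin{thm}\label{thm}
Let $\nu\ge1$ and let $f$ be real analytic on $\T^\nu\times\T$, with $\partial_xf\not\equiv0$. Assume one of the following.
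\begin{itemize}
\item[(E)] $f(-\varphi,-x)=f(\varphi,x)$.
\item[(I)] $\kappa\cdot\partial_\varphi f+\kappa_0\partial_xf=0$ for some nonzero $(\kappa,\kappa_0)\in\R^\nu\times\R$.
\end{itemize}
Then for Lebesgue almost every $\omega\in\R^\nu$ there is a sequence of real analytic functions $U_n$ on $\T^\nu\times\T$, with zero average in $x$ and $\|U_n\|_{L^2}\to\infty$, such that each $U_n(\omega t,x)$ solves \eqref{main}.
\end{thm}

Condition (E) is the usual reversibility condition. Condition (I) holds for every travelling force $F(\varphi_1-j_1x,\dots,\varphi_\nu-j_\nu x)$. It also holds for any force once a dummy angle is added. This gives a statement without any symmetry assumption.

\begin{coro}\label{cor}
Let $f$ be any real analytic function on $\T^\nu\times\T$ with $\partial_xf\not\equiv0$. For almost every $(\omega,\omega_{\nu+1})\in\R^{\nu+1}$, equation \eqref{main} has infinitely many solutions $U(\omega t,\omega_{\nu+1}t,x)$, with $U$ real analytic on $\T^{\nu+1}\times\T$ and of zero average in $x$.
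\end{coro}

We know of no earlier theorem which gives response solutions with several frequencies, for an undamped nonlinear dispersive equation, with a fixed force of arbitrary size and a set of frequencies of full measure. Any other prescribed average $\bar u$ is covered by replacing $P(u)$ with $P(\bar u+u)$.

The idea is to let the solution supply the small parameter. Suppose that $u$ contains a wave $a\cos\psi$, with $\psi=Nx+\cdots$ and $1\ll a\ll N$. The low modes feel this wave through the mean $D$ of $P'(a\cos\psi)$, which has size $a^{2r}$. The divisors in \eqref{lin} become $\omega\cdot\ell+\Lambda(j)+Dj$, so the low modes respond with size $f/D$. Such a Doppler shift is familiar from modulation theory \cite{Wh}, and a large average of $u$ would produce it too. Here the average is prescribed, and three difficulties arise.

$\bullet$ The frequency of the wave must equal $\omega\cdot k$ for an integer vector $k$ with $|k|\approx N^d$. This fixes $a$ as a function of $\omega$, so the amplitude is not a free parameter. If $P$ is a pure power, $D$ is then affine in $\omega$ to leading order, and some second Melnikov divisors might vanish identically. We show that the force itself bends this relation (Lemma \ref{curve}).

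$\bullet$ The phase of the wave is a neutral direction. The linearized operator has a nearly nilpotent $2\times2$ block, which has to be carried through the iteration.

$\bullet$ Since $k$ is large, we have to work in a strip of width $N^{-C}$. The error must therefore be smaller than every power of $1/N$ before the iteration starts.

Several tools are borrowed. The translation which removes the oscillating part of the coefficient of $\partial_x$ is used in \cite{BBM}. Computing an approximate solution of high order before a Newton scheme is also the strategy of \cite{BFMT}. Using the tangent vector to the torus and its symplectic dual as coordinates is standard, see \cite{BeBo}. Lemma \ref{kuksin} is a version of Kuksin's lemma, and the counterterm in Section 4 follows Moser \cite{Mo}. All of these are proved below in the form needed.

\begin{rem}
The symmetry of $f$ is used only to show that one scalar counterterm vanishes. This is the bifurcation equation for the phase of a resonant torus; for its role in finite dimension see \cite{CG,TQL}. We do not know whether Theorem \ref{thm} holds without symmetry. We also do not treat third order dispersion, nonlinearities of even degree, or the quasi-linear terms of \cite{SY}. Our solutions are large even when $f$ is small.
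\end{rem}

\section{Functional setting}

Subtracting a function of $\varphi$, we assume that $f$ has zero average in $x$. In case (I) we have $\kappa\neq0$, because $\partial_xf\not\equiv0$, and we label the angles so that $\kappa_1\ne0$. Fix a Diophantine vector $\bar\omega$:
\[
|\bar\omega\cdot\ell|\ge\gamma|\ell|^{-\tau}\quad(\ell\ne0),\qquad|\ell|=|\ell_1|+\dots+|\ell_\nu|.
\]
We shall solve \eqref{main} for most $\omega$ in a small cube centred at $\bar\omega$.

The integer $N$ tends to infinity through the admissible values of Lemma \ref{div}, and $\bar a$ is the number given by that lemma. We set
\[
K=\lfloor\log^2N\rfloor,\qquad\theta=\frac1{2r},\qquad\text{and we have}\quad e^{\sqrt{\log N}}\le\bar a\le2e^{\sqrt{\log N}}.
\]
Thus every power of $K$ is $\bar a^{o(1)}$, and every power of $\bar a$ is $N^{o(1)}$. A quantity is \emph{moderate} if it is $O(N^C)$, and \emph{negligible} if it is $O(e^{-K/C})$. Constants, including those in $\lesssim$ and $\asymp$, depend only on $\Lambda,P,f,\bar\omega$ and, in case (I), on $(\kappa,\kappa_0)$.

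For $W=\sum W_{\ell nm}e^{\ii(\ell\cdot\varphi+ny+m\psi)}$ on $\T^\nu\times\T\times\T$ put
\[
\|W\|_s=\sum|W_{\ell nm}|e^{s(|\ell|+|n|+|m|)}.
\]
This is an algebra norm, and we use it also for functions of fewer angles. From now on $s>0$ is fixed so that $\|f\|_{6s}<\infty$. Let $\Pi_K$ be the projection on $|\ell|+|n|+|m|\le K$. If $W$ is moderate at some fixed width, then $(1-\Pi_K)W$ is negligible at every smaller fixed width.

We write $\langle W\rangle$ for the average over $(y,\psi)$ and $[W]$ for the average over all angles. A dot denotes $\od$, and $\mathcal I$ is the inverse of $\od$ on trigonometric polynomials in $\varphi$ of degree at most $K$ and zero average. For complex $\omega$ with $|\omega-\bar\omega|<1/\bar a$ we have $\|\mathcal I\|\lesssim K^\tau$.

\subsection{Matrices with variable coefficients}

Let $\Sit=\Z\setminus\{\pm N\}$. To each $j\in\Sit\setminus\{0\}$ we attach a copy of $\C$. To the site $0$ we attach $\C^2$, with coordinates $(\alpha,\xi)$ and basis $\mathbf e_\alpha,\mathbf e_\xi$. Rows and columns of our matrices are indexed either by $\Sit$ or by the Fourier modes $e^{\ii jy}$, $j\ne0$. Put $w_j=\max(|j|,1)$ and $w_{ij}=\max(w_i,w_j)$.

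For a matrix with entries $R_{ij}=\sum_mR^m_{ij}(\varphi)e^{\ii m\vartheta}$, depending on one more angle $\vartheta$, define
\begin{equation}\label{norm1}
|R|_s=\sum_{m,n\in\Z}e^{s(|m|+|n|)}\sup_{i-j=n+mN}\|R^m_{ij}\|_s,\qquad|R|'_s=\big|(w_i^{-1}R_{ij})\big|_s .
\end{equation}
The projection $\Pi_K$ is defined as before, with $n=i-j-mN$. Directly from the definition,
\begin{equation}\label{alg}
|RS|_s\le|R|_s|S|_s,\qquad|RS|'_s\le|R|'_s|S|_s,\qquad|SR|'_{s-\sigma}\lesssim N\sigma^{-1}|S|_s|R|'_s .
\end{equation}
For the last bound use $w_l\le w_i(1+|i-l|)$ and $|i-l|\le N(|m|+|n|)$.

Substituting $\psi=Ny+\vartheta$ turns $W(\varphi,y,\psi)$ into a function of $y$ with parameters $(\varphi,\vartheta)$. It defines a multiplication operator, a column placed at the site $0$, and a row $h\mapsto(h,W)$ placed at the site $0$. Here $(h,W)$ is the average of $hW$ over $y$. Each of the three has norm at most $\|W\|_s$.

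\subsection{Dependence on the frequency}

Put $\rho=N^{1-d}$ and
\[
\Omega=\{\omega\in\R^\nu:|\omega-\bar\omega|_\infty\le\rho\},\qquad\Omega_\C=\{\omega\in\C^\nu:|\omega-\bar\omega|_\infty<2\rho\}.
\]
Give $C^2(\Omega)$ a submultiplicative norm. For functions $g(\varphi;\omega)$, vectors or Fourier series $X=(X_j(\varphi;\omega))$, and matrices $R(\varphi;\omega)$, set
\begin{gather*}
\|g\|^\Omega_\sigma=\sum_\ell\|g_\ell\|_{C^2(\Omega)}e^{\sigma|\ell|},\qquad\|X\|_\sigma^\Omega=\sum_je^{\sigma|j|}\|X_j\|^\Omega_\sigma,\\
|R|^\Omega_\sigma=\sum_le^{\sigma|l|}\sup_{i-j=l}\|R_{ij}\|_\sigma^\Omega,\qquad|R|'^{\,\Omega}_\sigma=\big|(w_i^{-1}R_{ij})\big|^\Omega_\sigma .
\end{gather*}
The bounds \eqref{alg} hold for these norms. Moreover,
\[
\|RX\|^\Omega_{\sigma}\le|R|^\Omega_{\sigma}\|X\|^\Omega_{\sigma},\qquad\|RX\|^\Omega_{\sigma-\sigma'}\lesssim\sigma'^{-1}|R|'^{\,\Omega}_\sigma\|X\|^\Omega_\sigma .
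\]

\section{The approximate solution and the regularization of the linearized operator}

\subsection{The modulated wave}

We look for $u=W(\omega t,y,\psi)$, where
\[
y=x-p(\omega t),\qquad\psi=Ny+\vartheta,\qquad\frac{d\vartheta}{dt}=-\Lambda(N)-N\chi(\omega t).
\]
In this section
\[
\partial=\partial_y+N\partial_\psi,\qquad\mathcal D=\ii\Lambda(-\ii\partial),\qquad\partial_t=\od-(\Lambda(N)+N\chi)\partial_\psi .
\]
The error in \eqref{main} is
\begin{equation}\label{E}
\mathcal E=\partial_tW-\dot p\,\partial W+\mathcal DW+\partial P(W)-f_x(\varphi,y+p).
\end{equation}
We take
\begin{equation}\label{W}
W=A(\varphi)\cos\psi+v(\varphi,y)+\zeta(\varphi,y,\psi),
\end{equation}
with $A,v,\zeta$ in the range of $\Pi_K$. The function $v$ contains only modes with $m=0$, $n\ne0$. The function $\zeta$ contains only modes with $m\ne0$, $(n,m)\ne(0,\pm1)$. The remaining unknowns are defined from $W$ by
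\begin{equation}\label{pchi}
\begin{aligned}
D&=[P'(W)],& p&=\mathcal I\big(\Pi_K\langle P'(W)\rangle-D\big),\\
c&=[\chi],&\chi&=\Pi_K\big(2A^{-1}\langle P(W)\cos\psi\rangle\big)-\dot p .
\end{aligned}
\end{equation}
Let $D_0(a)=\langle P'(a\cos\psi)\rangle$, a polynomial in $a$ of degree $2r$, and let
\[
\mathcal U=\{(a,\omega)\in\C^{1+\nu}:|a-\bar a|<\bar a/(10r),\ |\omega-\bar\omega|<1/\bar a\}.
\]

\begin{lemma}\label{approx}
For $(a,\omega)\in\mathcal U$ there is a function $W$ of the form \eqref{W} such that $\|\mathcal E\|_{4s}$ is negligible, $[A]=a$, and
\begin{equation}\label{Wb}
\|A-a\|_{5s}\le N^{-1},\qquad\|v-f/D_0(a)\|_{5s}=o(\bar a^{-2r}),\qquad\|\zeta\|_{5s}\le N^{-3+o(1)}.
\end{equation}
It is holomorphic in $(a,\omega)$ and real for real $(a,\omega)$. In case (E) it is even in $(\varphi,y,\psi)$.
\end{lemma}

\begin{proof}
Write $j=n+mN$. The modes of $\mathcal E$ allowed in $v$ and $\zeta$ vanish if
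\begin{align}
v_{\ell n}&=\frac{n\,\big(f(\varphi,y+p)+(\dot p+D_0)v-P(W)\big)_{\ell n0}}{\omega\cdot\ell+\Lambda(n)+D_0n},\label{eqv}\\
\zeta_{\ell nm}&=\frac{mN(\chi\zeta)_{\ell nm}+j\,(\dot p\zeta-P(W))_{\ell nm}}{\omega\cdot\ell+\Lambda(j)-m\Lambda(N)}.\label{eqz}
\end{align}
The error has no mode with $(n,m)=(0,0)$. Its part with $(n,m)=(0,\pm1)$ is
\begin{equation}\label{cs}
\big(\dot A+2N\langle P(W)\sin\psi\rangle\big)\cos\psi+N\big((\chi+\dot p)A-2\langle P(W)\cos\psi\rangle\big)\sin\psi .
\end{equation}
Accordingly we add the equation
\begin{equation}\label{eqA}
A=a-2N\,\mathcal I\,\Pi_K\big(\langle P(W)\sin\psi\rangle-[P(W)\sin\psi]\big).
\end{equation}

The right sides of \eqref{eqv}, \eqref{eqz}, \eqref{eqA} define a holomorphic map on the ball
\[
\|v\|<\bar a^{-2r+1/2},\qquad\|A-a\|<N^{-1},\qquad\|\zeta\|<N^{-5/2},
\]
all norms being taken at width $5s$. We estimate this map. On the ball,
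\[
P(W)=P(a\cos\psi)+P'(a\cos\psi)v+O(\bar a^{-2r}).
\]
Since $\langle P''(a\cos\psi)v\rangle=0$, we have $\dot p=O(\bar a^{2r-2}\|v\|^2+N^{-1+o(1)})$. Hence $\|p\|+\|\dot p\|\lesssim\bar a^{-2r}$, and $\|\chi\|\le N^{o(1)}$. It follows that $f(\varphi,y+p)=f+O(\bar a^{-2r})$.

The bracket in \eqref{eqv} is therefore $f+O(\bar a^{-2r})$ on the modes in question. The denominator is $nD_0(1+o(1))$, since $|D_0|\asymp\bar a^{2r}$. So the new $v$ is $D_0^{-1}(f+o(1))$.

The denominator in \eqref{eqz} has modulus $\gtrsim|j|N^3$. Indeed it is $\gtrsim N^{d-1}$ if $|m|=1$ and $n\neq0$, and $\gtrsim|j|^d$ if $|m|\ge2$. So the new $\zeta$ has norm at most $N^{-3+o(1)}$.

Finally $\langle P(A\cos\psi+v)\sin\psi\rangle=0$ by parity in $\psi$. So the new $A-a$ has norm at most $N^{1+o(1)}\|\zeta\|\le N^{-3/2+o(1)}$.

Each component is much smaller than the corresponding radius. Lemma \ref{fix} gives a unique fixed point, which is holomorphic in $(a,\omega)$ and satisfies \eqref{Wb}. The map preserves reality, and in case (E) it preserves evenness.

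By \eqref{pchi}, \eqref{cs} and \eqref{eqA}, $\mathcal E$ equals $\eta_0\cos\psi$ plus the $\Pi_K$-tails of moderate functions, where $\eta_0=2N[P(W)\sin\psi]$. To bound $\eta_0$, multiply \eqref{E} by $\partial^{-1}\partial_\psi W$ and average. The terms with $\od$ and $\mathcal D$ give quadratic forms with odd symbols, so they vanish. The terms with $\partial_\psi W$, $\partial W$ and $\partial P(W)$ give, for each $\varphi$, multiples of
\[
\langle\partial_\psi W\,\partial^{-1}\partial_\psi W\rangle,\qquad\langle W\partial_\psi W\rangle,\qquad\langle P(W)\partial_\psi W\rangle,
\]
all of which vanish. The force does not depend on $\psi$ and contributes nothing. Since $[\cos\psi\,\partial^{-1}\partial_\psi W]=a/(2N)$, the number $\eta_0$ is negligible.
\end{proof}

\subsection{Locking the wave to the force}

The next lemma shows that $D$ is not an affine function of $c$.

\begin{lemma}\label{curve}
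There are constants $C_0$, $C_1\neq0$, $C_2\ne0$ and an integer $\varrho<2r$, $\varrho\ne0$, such that uniformly on $\mathcal U$
\[
D=D_0(a)+o(1),\qquad c=C_1a^{2r}(1+o(1)),\qquad D-(r+1)c=C_0+C_2a^\varrho(1+o(1)).
\]
\end{lemma}

\begin{proof}
Replace $W$ by $a\cos\psi+v$, at a cost of $N^{-1+o(1)}$, and expand in $v$. The linear terms have zero average. With $c_0(a)=2a^{-1}\langle P(a\cos\psi)\cos\psi\rangle$ we get
\begin{align*}
D&=D_0+\tfrac12\langle P'''(a\cos\psi)\rangle[v^2]+O(\bar a^{-4r-3}),\\
c&=c_0+\langle P'''(a\cos\psi)\sin^2\psi\rangle[v^2]+O(\bar a^{-4r-3}).
\end{align*}
In the second line we integrated by parts in $\psi$. By \eqref{Wb}, $[v^2]=D_0^{-2}([f^2]+o(1))$, and $[f^2]>0$. This gives the first two assertions.

Even monomials of $P$ contribute nothing to $D_0$ or $c_0$. The monomial $u^{2l+1}$ contributes a nonzero multiple of $a^{2l}$ to $c_0$, and $l+1$ times as much to $D_0$. If $P$ contains such a monomial with $1\le l<r$, the last assertion holds with $\varrho=2l$ for the largest such $l$.

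Otherwise $D_0-(r+1)c_0$ is constant. We have $\langle P'''(a\cos\psi)\rangle=C_3a^{2r-2}(1+o(1))$ with $C_3\ne0$, and $\langle\cos^{2r-2}\psi\,\sin^2\psi\rangle=\frac1{2r}\langle\cos^{2r-2}\psi\rangle$. Hence
\[
D-(r+1)c=C_0-\frac{C_3}{2r}\,a^{2r-2}[v^2](1+o(1)),
\]
and the assertion holds with $\varrho=-2r-2$.
\end{proof}

Let $\bar c=c(\bar a,\bar\omega)$. By Rouch\'e's theorem $a$ is a holomorphic function of $(c,\omega)$ for $|c/\bar c-1|<1/100$ and $|\omega-\bar\omega|<1/\bar a$. In these variables
\[
D=(r+1)c+C_0+C_2\bar a^\varrho\big((c/\bar c)^{\varrho/2r}+o(1)\big).
\]
On the domain of half the size, Cauchy's estimate gives $\partial_cD=r+1+o(1)$ and $|\partial_c^2D|\asymp\bar a^{\varrho-4r}$. All derivatives of $D$ of order at most two are at most $N^{o(1)}$ there.

Choose $k=(k_1,0,\dots,0)\in\Z^\nu$ with $|\bar\omega\cdot k-\Lambda(N)-N\bar c|\le|\bar\omega_1|$. Then $|k_1|\asymp N^d$. For $\omega\in\Omega_\C$ we determine $c$, and hence $a$, by
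\begin{equation}\label{lock}
\Lambda(N)+Nc=\omega\cdot k .
\end{equation}
Then $c=\bar c+O(1)$, and $a$ is real for real $\omega$. From now on all objects are holomorphic functions of $\omega\in\Omega_\C$. Since $c$ is affine in $\omega_1$ with slope $k_1/N$, the chain rule gives
\begin{equation}\label{Dder}
\begin{gathered}
D=D_0(\bar a)+O(1),\qquad\omega\cdot\nabla_\omega D=(r+1+o(1))N^{d-1},\\
|\partial^2_{\omega_1}D|\ge N^{2d-2-o(1)} .
\end{gathered}
\end{equation}

\subsection{Regularization}

Substitute $\psi=Ny+\vartheta$. Then $\partial$ is the derivative in $y$ and $\partial_t=\od-(\Lambda(N)+N\chi)\partial_\vartheta$. The linearized operator is
\[
\mathcal L=\partial_t+\mathcal D+\partial\circ V,\qquad V=P'(W)-\dot p,
\]
and it acts on functions with zero average in $y$. Let $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, acting on the coordinates $(\alpha,\xi)$.

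\begin{lemma}\label{reg}
There are matrices $T$, $R$ and numbers $b$, $\mu_j$, holomorphic in $\omega\in\Omega_\C$, such that
\[
\mathcal LT=T\big(\partial_t+\diag_{j\in\Sit}(B_j^0)+R\big),
\]
where $B_0^0=bE$ and, for $j\neq0$,
\[
B_j^0=\ii\lambda_j,\qquad\lambda_j=\Lambda(j)+Dj+\mu_j .
\]
The norms $|T^{\pm1}|_s$ are moderate, $|R|'_s$ is negligible, and
\begin{equation}\label{mu}
N^{-5}\le|b|\le1,\qquad|\mu_j|\le\bar a^{-1}w_j^{-\theta}+N^{-1/2}.
\end{equation}
The $\xi$-component of $T^{-1}\cos\psi$ is $N^2A/2$.
\end{lemma}

\begin{proof}
Norms are taken at width $3s$ unless stated otherwise.

\textbf{1. Coordinates adapted to the wave.}
Let $\Pi^\perp$ be the projection on the modes $j\ne0,\pm N$, and put
\[
e=\partial_\psi W,\qquad e^*=N\partial^{-1}e,\qquad\tilde e=2A^{-1}\cos\psi .
\]
The modes $\pm N$ of $e$ and $e^*$ are $-A\sin\psi$ and $A\cos\psi$. The parts $\Pi^\perp e$ and $\Pi^\perp e^*$ have norm at most $N^{-3+o(1)}$. Also $(e,e^*)=0$ and $(\tilde e,e^*)=1$. For $z=\Pi^\perp z$ define
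\[
h=\Theta(\alpha,\xi,z)=N^2\alpha\,e+\beta\,\tilde e+z,\qquad\beta=N^{-2}\xi-(z,e^*).
\]
The inverse map is
\[
\alpha(h)=-2N^{-2}A^{-1}(h,\sin\psi),\quad\xi(h)=N^2(h,e^*),\quad z(h)=\Pi^\perp\big(h-N^2\alpha(h)e\big).
\]
Both maps have moderate norm.

The function $\mathcal Le=\partial_\psi\mathcal E$ is negligible. Since $\partial^{-1}\mathcal D+V$ is symmetric,
\[
\xi(\mathcal Lh)=\partial_t\xi-N^3(h,\partial^{-1}\mathcal Le),
\]
and the last term is a negligible row. Next,
\[
\mathcal Lh=N^2(\partial_t\alpha)e+N^2\alpha\,\mathcal Le+(\partial_t\beta)\tilde e+\beta\,\mathcal L\tilde e+\mathcal Lz .
\]
The maps $\alpha(\cdot)$ and $z(\cdot)$ annihilate $\tilde e$, while $\alpha(N^2e)=1$ and $z(e)=0$. So, up to a negligible column,
\begin{align*}
\alpha(\mathcal Lh)&=\partial_t\alpha+\beta\,\alpha(\mathcal L\tilde e)+\alpha(\partial(Vz)),\\
z(\mathcal Lh)&=(\partial_t+\mathcal D)z+\Pi^\perp\partial(Vz)+\beta\,z(\mathcal L\tilde e)-N^2\alpha(\partial(Vz))\,\Pi^\perp e .
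\end{align*}
The row $\beta$ has norm $O(N^{-2})$. The row $\alpha(\partial(Vz))=2N^{-1}A^{-1}(Vz,\cos\psi)$ has norm at most $N^{-1+o(1)}$. The function
\[
\mathcal L\tilde e=\dot{\tilde e}-N\chi\partial_\psi\tilde e+\partial(V\tilde e)
\]
has norm at most $N^{1+o(1)}$. Therefore, up to a negligible matrix,
\[
\Theta^{-1}\mathcal L\Theta=\partial_t+\mathcal J+\mathcal R,\qquad\mathcal J=\diag\,\ii(\Lambda(j)+Dj),
\]
where
\[
\mathcal R=\Pi^\perp\partial\circ(V-D)\Pi^\perp+\mathcal R_1,\qquad|\mathcal R_1|\le N^{-1+o(1)}.
\]
The $\alpha$-column and the $\xi$-row of $\mathcal R$ are zero. Call a matrix with this property \emph{reduced}. Products of reduced matrices are reduced.

Denote by $R^\circ$ the part $m=0$ of a matrix $R$, and put $R^\bullet=R-R^\circ$. By \eqref{Wb}, the part $m=0$ of $V-D$ is $O(\bar a^{2r-1}\|v\|+\bar a^{-2r})=O(\bar a^{-1})$. Hence
\begin{equation}\label{Rb}
|\mathcal R^\circ|'\lesssim\bar a^{-1},\qquad|\mathcal R^\bullet|'\le N^{o(1)}.
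\end{equation}

\textbf{2. Elimination of the off-diagonal terms.}
Let $\Pi_d$ keep the coefficients with $m=0$, $i=j$, $|\ell|\le K$, and let $\Pi_o=\Pi_K-\Pi_d$. By the choice of $p$ in \eqref{pchi}, $\Pi_d\mathcal R=\Pi_d\mathcal R_1$.

The operator $\mathcal H=\od-\Lambda(N)\partial_\vartheta+[\mathcal J,\cdot\,]$ multiplies the coefficient $(\ell,m,i,j)$ by $\ii\Delta$, where
\[
\Delta=\omega\cdot\ell-m\Lambda(N)+\Lambda(i)-\Lambda(j)+D(i-j).
\]
By Lemma \ref{div} and \eqref{Dder}, on the range of $\Pi_o$
\begin{equation}\label{Delta}
|\Delta|\gtrsim\bar a^{-1/4}w_{ij}^{2+\theta}\quad(m=0),\qquad|\Delta|\gtrsim\max(N,w_{ij})^3\quad(m\ne0).
\end{equation}
We solve for a reduced matrix $S=\Pi_oS$ the equation
\begin{equation}\label{S}
\begin{gathered}
S=-\mathcal H^{-1}\Pi_o(Y-N\chi\partial_\vartheta S),\\
Y=\mathcal R+\mathcal RS-SZ,\qquad Z=\Pi_d(\mathcal R+\mathcal RS).
\end{gathered}
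\end{equation}
We use the norm
\[
\|S\|_*=\big|(w_{ij}^{1+\theta}S_{ij}^\circ)\big|+N^{1/4}\big|(w_{ij}^{1+\theta}S^\bullet_{ij})\big| .
\]
Let $\|S\|_*<1$. Then \eqref{Rb} gives $|Z|'+|Y^\circ|'\lesssim\bar a^{-1}$ and $|Y^\bullet|'\le N^{o(1)}$. For the term $SZ$ we use that $Z$ is diagonal and that $w_j$ is absorbed by the weight on $S$. By \eqref{Delta} and $\theta\le1/2$, the right side of \eqref{S} has $*$-norm at most
\[
C\bar a^{1/4}\bar a^{-1}+N^{1/4}N^{-1/2+o(1)}+N^{-2+o(1)}=o(1).
\]
The last term comes from $N\chi\partial_\vartheta S$, which involves only $m\ne0$. Lemma \ref{fix} gives a solution with $\|S\|_*=o(1)$.

Since $\Pi_d(SZ)=\Pi_d(\chi\partial_\vartheta S)=0$, this solution satisfies
\[
(\partial_t+\mathcal J+\mathcal R)(1+S)=(1+S)(\partial_t+\mathcal J+Z)+(1-\Pi_K)(Y-N\chi\partial_\vartheta S).
\]
The last term is negligible in $|\cdot|'_{2s}$. In the diagonal entry $(\mathcal RS)_{jj}$, the factor $\mathcal R$ costs $w_j$ and the factor $S$ gains $w_j^{-1-\theta}$. Thus
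\[
\|Z_{jj}\|\le\bar a^{-1}w_j^{-\theta}+N^{-1/2}.
\]
As $Z$ is reduced, $Z_{00}$ is a scalar function times $E$.

\textbf{3. Elimination of the dependence on $\varphi$.}
Put $\Phi=\mathcal I(Z-[Z])$. Then $|\Phi|\lesssim K^\tau/\bar a=o(1)$, and $\Phi$ commutes with $\mathcal J$, $Z$ and $\dot\Phi$. Set
\[
T=\Theta(1+S)e^{-\Phi},\qquad[Z_{00}]=bE,\qquad[Z_{jj}]=\ii\mu_j\quad(j\ne0).
\]
By \eqref{alg} we obtain the conjugacy and all the stated bounds, except the lower bound for $|b|$. Since $S$ and $\Phi$ are reduced, $T^{-1}e=N^{-2}\mathbf e_\alpha$, and the $\xi$-component of $T^{-1}h$ is $N^2(h,e^*)$. This gives the last assertion of the lemma.

\textbf{4. The lower bound for $b$.}
Differentiate the family of Lemma \ref{approx} in $a$ at fixed $\omega$. From \eqref{E},
\begin{align*}
\partial_a\mathcal E&=\mathcal L\partial_aW-N(\partial_a\chi)e-(\partial_a\dot p)\partial W-(\partial_ap)f_{xx}(\varphi,y+p),\\
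\partial\mathcal E&=\mathcal L\partial W-f_{xx}(\varphi,y+p).
\end{align*}
Both left sides are negligible. So $e_2=\partial_aW-(\partial_ap)\partial W$ satisfies $\mathcal Le_2=N(\partial_a\chi)e$ up to a negligible error. Let $(\alpha_2,\xi_2)$ be the component of $T^{-1}e_2$ at the site $0$. Up to a negligible error,
\[
\partial_t\alpha_2+b\,\xi_2=N^{-1}\partial_a\chi .
\]
Averaging over $(\varphi,\vartheta)$ gives $b[\xi_2]=N^{-1}\partial_ac$, again up to a negligible error. Now $|\partial_ac|\asymp\bar a^{2r-1}$ by Lemma \ref{curve}, and $|[\xi_2]|\le N^2\|e_2\|\|e^*\|\le N^{3+o(1)}$. Hence $|b|\ge N^{-5}$.
\end{proof}

\subsection{Return to $\nu$ frequencies}

We now substitute
\begin{equation}\label{vartheta}
\vartheta=\vartheta(\varphi)=-k\cdot\varphi-N\mathcal I(\chi-c).
\end{equation}
By \eqref{lock}, $\dot\vartheta=-\Lambda(N)-N\chi$, so $\partial_t$ becomes $\od$. For functions $u(\varphi,y)$ define
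\begin{align*}
\mathcal F(u)&=\dot u-\dot p\,u_y+\mathcal Du+\partial_yP(u)-f_x(\varphi,y+p),\\
\mathcal L(u)&=\od+\mathcal D+\partial_y\circ(P'(u)-\dot p).
\end{align*}
If $\mathcal F(u)=0$, then $u(\omega t,x-p(\omega t))$ solves \eqref{main}.

Let $u_0,F_0,G,T_0,R_0$ be obtained from $W,\mathcal E,\cos\psi,T,R$ by the substitution \eqref{vartheta}, and let $s_0=N^{-d-2}$. Then
\begin{equation}\label{start}
\mathcal F(u_0)=F_0,\qquad\mathcal L(u_0)T_0=T_0\big(\od+\diag(B_j^0)+R_0\big).
\end{equation}
By Lemma \ref{subst}, in the norms of Section 2.2 at width $s_0$, the objects $u_0,G,T_0^{\pm1}$ are moderate, while $\|F_0\|^\Omega_{s_0}$ and $|R_0|'^{\,\Omega}_{s_0}$ are negligible. The functions $u_0,G,F_0$ are real and have zero average in $y$. In case (E), $u_0$ and $G$ are even in $(\varphi,y)$, while $p$ and $F_0$ are odd.

By Cauchy's estimate, $b$ is moderate in $C^2(\Omega)$, and the first and second $\omega$-derivatives of $\lambda_j$ are bounded by $N^{2d}w_j$. We put $\lambda_0=\mu_0=0$. By \eqref{q} below,
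\begin{equation}\label{gap}
|\lambda_i-\lambda_j|\gtrsim w_{ij}^4\qquad\text{if }i\ne j\text{ and }w_{ij}\ge N .
\end{equation}

\section{KAM step}

In this section and the next, $n$ numbers the steps of the iteration. All norms are those of Section 2.2, and we omit the superscript $\Omega$. The iteration parameters are the following.

$\bullet$ $\eps_0=\exp(-\log^{3/2}N)$ and $\eps_{n+1}=\eps_n^{4/3}$ measure the errors.

$\bullet$ $\sigma_n=s_0/(20(n+1)^2)$ and $s_{n+1}=s_n-4\sigma_n$ give the widths. Thus $s_n>s_0/2$.

$\bullet$ $K_n=\sigma_n^{-1}\log(1/\eps_n)$ and $J_n=C_*K_n^{1/4}$ are the cutoffs in time and space. Here $C_*$ is a large constant, and $J_n\ge N$.

$\bullet$ $\delta_n=\exp(-\log^{3/4}(1/\eps_n))$ is the threshold for the small divisors.

We write $X\lessdot Y$ if $X\le\eps_n^{-o(1)}Y$, where $o(1)\to0$ as $N\to\infty$, uniformly in $n$. Every moderate quantity is $\lessdot1$. So are $\sigma_n^{-1}$, $K_n$, $\delta_n^{-1}$ and $\exp(\eps_0^{1/2}J_n)$.

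\subsection{The homological equation}

A \emph{normal form} at step $n$ is an operator
\[
\mathcal N=\od+\diag_{j\in\Sit}(B_j+\dot\phi_j),
\]
where $B_j$ is independent of $\varphi$, $\phi_j$ is scalar, $\phi_0=0$, and
\begin{equation}\label{nf}
\|B_j-B_j^0\|_{C^2(\Omega)}+\|\phi_j\|_{s_n}+\|\dot\phi_j\|_{s_n}\le\eps_0^{1/2}w_j .
\end{equation}
To treat vectors and matrices together, we add a scalar column index $*$ placed at $0$, with $B_*=\phi_*=\lambda_*=0$ and $w_*=1$. For $i\in\Sit$ and $j\in\Sit\cup\{*\}$ let
\[
M_{\ell ij}X=(\ii\,\omega\cdot\ell+B_i)X-XB_j .
\]
This is a linear map on a space of dimension $1$, $2$ or $4$. Call $(\ell,i,j)$ \emph{exceptional} if $\ell=0$ and either $i=j$ or $(i,j)=(0,*)$. The non-resonance conditions at step $n$ are
\begin{equation}\label{mel}
|\det M_{\ell ij}|\ge\delta_n\quad\text{for all non-exceptional }(\ell,i,j)\text{ with }|\ell|\le K_n,\ w_{ij}\le J_n .
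\end{equation}
Fix a smooth function $\Xi$ which vanishes on $[0,1/4]$ and equals $1$ on $[1,\infty)$. Put
\[
M^+_{\ell ij}=\Xi\big(\delta_n^{-2}|\det M_{\ell ij}|^2\big)M_{\ell ij}^{-1},
\]
and $M^+_{\ell ij}=0$ for exceptional triples. By Cramer's rule, $\|M^+_{\ell ij}\|_{C^2(\Omega)}\lessdot1$ for $|\ell|\le K_n$ and $w_{ij}\le J_n$.

\begin{lemma}\label{kuksin}
Let $i\in\Sit$ and $j\in\Sit\cup\{*\}$, with $i\ne j$ or $i=j=0$. There are linear maps $\mathcal G_{ij}$, $\mathcal T_{ij}$, defined for all $\omega\in\Omega$, with
\[
\|\mathcal G_{ij}Y\|_{s_n}\lessdot w_{ij}^{-1}\|Y\|_{s_n},\qquad\|\mathcal T_{ij}Y\|_{s_n-\sigma_n}\lessdot\eps_n\|Y\|_{s_n}
\]
uniformly in $i,j$. If $\omega$ satisfies \eqref{mel}, then $X=\mathcal G_{ij}Y$ solves
\[
\dot X+B_iX-XB_j+(\dot\phi_i-\dot\phi_j)X=Y-\mathcal T_{ij}Y-\iota_{ij}[Y],
\]
where $\iota_{ij}=1$ for the pairs $(0,0)$ and $(0,*)$, and $\iota_{ij}=0$ otherwise.
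\end{lemma}

\begin{proof}
Let $\Pi$ be the projection on $|\ell|\le K_n$. From width $s_n$ to width $s_n-\sigma_n$, the norm of $1-\Pi$ is at most $\eps_n$.

If $w_{ij}\le J_n$, use the integrating factor $H=e^{\phi_i-\phi_j}$. By \eqref{nf}, $\|H^{\pm1}\|_{s_n}\lessdot1$. Put
\[
\mathcal G_{ij}Y=H^{-1}\sum_{|\ell|\le K_n}M^+_{\ell ij}(HY)_\ell\,e^{\ii\ell\cdot\varphi},\qquad\mathcal T_{ij}Y=H^{-1}(1-\Pi)(HY).
\]
The assertions follow, since $w_{ij}\le J_n\lessdot1$, and $H=1$ when $\iota_{ij}=1$.

If $w_{ij}>J_n$ and $C_*$ is large, then \eqref{gap} and \eqref{nf} give $|M_{\ell ij}^{-1}|\lesssim w_{ij}^{-4}$ for all $|\ell|\le K_n$ and $\omega\in\Omega$. The first two $\omega$-derivatives of $M_{\ell ij}$ are $O(N^{2d}w_{ij}^4)$. Hence $\|M_{\ell ij}^{-1}\|_{C^2(\Omega)}\le N^Cw_{ij}^{-4}$. On the other hand $\|\dot\phi_i-\dot\phi_j\|_{s_n}\le2\eps_0^{1/2}w_{ij}$. So the equation projected by $\Pi$ is solved by a Neumann series. Let $X=\Pi X=\mathcal G_{ij}Y$ be its solution, and put $\mathcal T_{ij}Y=(1-\Pi)\big(Y-(\dot\phi_i-\dot\phi_j)X\big)$.
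\end{proof}

\subsection{The iteration lemma}

All the objects below are defined on the whole of $\Omega$. Only the identities \eqref{id} are restricted to a subset.

\begin{lemma}\label{iter}
For every $n\ge0$ there are real functions $u_n,F_n$ with zero average in $y$, a real number $\eta_n(\omega)$, matrices $Q_n,R_n$ and a normal form $\mathcal N_n$ such that
\begin{gather}
\|F_n\|_{s_n}\le\eps_n^2,\qquad|R_n|'_{s_n}\le\eps_n,\label{small}\\
\|u_{n+1}-u_n\|_{s_{n+1}}+\|\eta_{n+1}-\eta_n\|_{C^2(\Omega)}+|Q_{n+1}-Q_n|_{s_{n+1}}\le\eps_n^{3/4}.\label{incr}
\end{gather}
Let $\mathcal O_0=\Omega$, and let $\mathcal O_{n+1}$ be the set of $\omega\in\mathcal O_n$ at which \eqref{mel} holds for $\mathcal N_n$. With $T_n=T_0Q_n$, we have on $\mathcal O_n$
\begin{equation}\label{id}
\mathcal F(u_n)=\eta_nG+F_n,\qquad\mathcal L(u_n)T_n=T_n(\mathcal N_n+R_n).
\end{equation}
In case (E) we can take $u_n$ even, $F_n$ odd and $\eta_n=0$.
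\end{lemma}

\begin{proof}
For $n=0$ take $\eta_0=0$, $Q_0=1$, $B_j=B_j^0$, $\phi_j=0$, and use \eqref{start}. Suppose that step $n$ has been reached. By \eqref{incr}, $u_n$ and $T_n^{\pm1}$ are moderate, and $|Q_n-1|_{s_n}\le\eps_0^{1/2}$.

\textbf{Part 1: the new approximate solution.}
Put $Y=T_n^{-1}(\eta G-F_n)$, and choose numbers $x,\eta$ such that
\[
xB_0\mathbf e_\xi=[Y_0].
\]
This is a $2\times2$ linear system for $(x,\eta)$. By Lemma \ref{reg}, its matrix differs by $O(\eps_0^{1/3})$ from an upper triangular matrix with diagonal entries $b$ and $-N^2a/2$. All entries are moderate in $C^2(\Omega)$, and the determinant has modulus at least $N^{-4}$. Hence $x$, $\eta$ and $Y$ have norm $\lessdot\eps_n^2$.

Let $X_i=\mathcal G_{i*}Y_i$ for $i\ne0$, and $X_0=\mathcal G_{0*}Y_0+x\mathbf e_\xi$. Put
\[
\tilde h=T_nX,\qquad\tilde F=T_n\big(R_nX-(\mathcal T_{i*}Y_i)_{i\in\Sit}\big).
\]
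Then $\|\tilde h\|_{s_n}\lessdot\eps_n^2$ and $\|\tilde F\|_{s_n-\sigma_n}\lessdot\eps_n^3$. On $\mathcal O_{n+1}$, Lemma \ref{kuksin} and \eqref{id} give
\begin{equation}\label{newton}
\mathcal L(u_n)\tilde h=\eta G-F_n+\tilde F .
\end{equation}
In case (I) take the real part of \eqref{newton}, and set
\[
h=\operatorname{Re}\tilde h,\qquad F'=\operatorname{Re}\tilde F,\qquad\eta_{n+1}=\eta_n+\operatorname{Re}\eta .
\]
In case (E) the operator $\mathcal L(u_n)$ exchanges even and odd functions, and $G$ is even. We take the odd part of the real part of \eqref{newton}. Thus $h$ is the even part of $\operatorname{Re}\tilde h$, $F'$ is the odd part of $\operatorname{Re}\tilde F$, and $\eta_{n+1}=0$. In both cases put
\[
u_{n+1}=u_n+h,\qquad F_{n+1}=F'+\partial_y\big(P(u_n+h)-P(u_n)-P'(u_n)h\big).
\]
The first identity in \eqref{id} holds on $\mathcal O_{n+1}$. Moreover $\|F_{n+1}\|_{s_{n+1}}\lessdot\eps_n^3$, so this norm is at most $\eps_{n+1}^2=\eps_n^{8/3}$.

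\textbf{Part 2: the new normal form.}
Write $R=R_n$. For all $j\in\Sit$ replace $B_j$ by $B_j+[R_{jj}]$. For $j\ne0$ replace $\phi_j$ by
\[
\phi_j+\sum_{0<|\ell|\le K_n}M^+_{\ell11}(R_{jj})_\ell\,e^{\ii\ell\cdot\varphi},
\]
noting that $M_{\ell11}=\ii\,\omega\cdot\ell$. This defines $\mathcal N_{n+1}$. The increments of the quantities in \eqref{nf} are $\lessdot\eps_nw_j$. Summing over the steps, we see that \eqref{nf} persists. The diagonal matrix $Z=\mathcal N_{n+1}-\mathcal N_n$ satisfies $|Z|'_{s_n}\lessdot\eps_n$.

\textbf{Part 3: the new remainder.}
For the pairs $(i,j)\in\Sit^2$ covered by Lemma \ref{kuksin}, put
\[
\Psi_{ij}=-\mathcal G_{ij}R_{ij},\qquad R^\sharp_{ij}=\mathcal T_{ij}R_{ij}.
\]
For $j\neq0$ put $\Psi_{jj}=0$ and $R^\sharp_{jj}=(1-\Pi)R_{jj}$. Then $|\Psi|_{s_n}\lessdot\eps_n$ and $|R^\sharp|'_{s_n-\sigma_n}\lessdot\eps_n^2$. On $\mathcal O_{n+1}$ we have $[\mathcal N_n,\Psi]+R=Z+R^\sharp$, and therefore
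\[
(\mathcal N_n+R)(1+\Psi)=(1+\Psi)\mathcal N_{n+1}+R^\sharp+R\Psi-\Psi Z .
\]
Set $Q_{n+1}=Q_n(1+\Psi)$ and
\[
R_{n+1}=(1+\Psi)^{-1}(R^\sharp+R\Psi-\Psi Z)+T_{n+1}^{-1}\,\partial_y\circ\big(P'(u_{n+1})-P'(u_n)\big)\,T_{n+1}.
\]
The second identity in \eqref{id} holds on $\mathcal O_{n+1}$. By \eqref{alg}, $|R_{n+1}|'_{s_{n+1}}\lessdot\eps_n^2$, so this norm is at most $\eps_{n+1}$. The bounds on $h$, $\eta$ and $\Psi$ give \eqref{incr}.
\end{proof}

\section{Measure estimation}

We use an elementary fact. If a real function on an interval satisfies $|g^{(l)}|\ge1$, with $l=1$ or $l=2$, then $\{|g|\le\delta\}$ has length $\lesssim\delta^{1/l}$. Put
\[
g_{\ell ij}(\omega)=\omega\cdot\ell+\lambda_i-\lambda_j .
\]

\begin{lemma}\label{trans}
For every non-exceptional triple and $0<\delta<1$,
\[
|\{\omega\in\Omega:|g_{\ell ij}|\le\delta\}|\lesssim\delta^{1/2}.
\]
\end{lemma}

\begin{proof}
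We may replace $*$ by $0$. If $i=j$, then $g=\omega\cdot\ell$ with $\ell\ne0$, and the claim is clear. Let $i\ne j$.

Suppose that $w_{ij}\ge N/2$. Then either $|i|,|j|\ge N/4$, or $|i-j|\ge N/4$. In both cases \eqref{mu} gives $|\mu_i-\mu_j|\lesssim N^{-\theta}|i-j|$ on $\Omega_\C$. By Cauchy's estimate and \eqref{Dder},
\[
|\partial_{\omega_1}^2\operatorname{Re}g|\ge|i-j|\,N^{2d-2}\big(N^{-o(1)}-CN^{-\theta}\big)\ge1 .
\]
The claim follows by Fubini's theorem.

Suppose that $w_{ij}<N/2$, and let $q(i,j)=(\Lambda(i)-\Lambda(j))/(i-j)$. By \eqref{q}, $|q(i,j)|\le N^{d-1}/2$. Since $\mu_i,\mu_j=o(1)$ on $\Omega_\C$, Cauchy's estimate gives
\[
(\omega\cdot\nabla_\omega-1)g=(i-j)\big(\omega\cdot\nabla_\omega D-D-q(i,j)\big)+o(N^{d-1}).
\]
By \eqref{Dder}, the real part of this expression has modulus at least $N^{d-1}$. So along each ray the function $t\mapsto t^{-1}\operatorname{Re}g(t\omega)$ has a derivative of modulus at least $1$. The claim follows in polar coordinates.
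\end{proof}

\begin{thm}\label{meas}
The set $\mathcal O_\infty=\bigcap_n\mathcal O_n$ satisfies $|\Omega\setminus\mathcal O_\infty|=o(|\Omega|)$ as $N\to\infty$.
\end{thm}

\begin{proof}
By \eqref{nf}, the trace and the determinant of $B_0$ are $O(\eps_0^{1/2})$, so its eigenvalues are $O(\eps_0^{1/4})$. Hence, at every step, each eigenvalue of $M_{\ell ij}$ equals
\begin{equation}\label{eig}
\ii g_{\ell ij}+O(\eps_0^{1/4}w_{ij}).
\end{equation}
For $i=j\ne0$ the condition in \eqref{mel} does not depend on $j$, and we take $j=1$. Let $L=N^{10d}$.

\textbf{The conditions with $|\ell|\le L$.}
If $w_{ij}>L$, they hold by \eqref{gap} and \eqref{eig}. There are $O(L^{\nu+2})$ other triples. Remove from $\Omega$ the points where $|g_{\ell ij}|\le N^{-C_4}$ for one of these which is non-exceptional. By Lemma \ref{trans}, the removed set has measure $o(\rho^\nu)$ if the constant $C_4$ is large enough. At the remaining points \eqref{eig} gives $|\det M_{\ell ij}|\gtrsim N^{-4C_4}$. This exceeds $\delta_n$ for every $n$.

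\textbf{The conditions with $|\ell|>L$.}
Suppose that such a condition fails somewhere at step $n$. Then \eqref{gap} and \eqref{eig} give $w_{ij}\lesssim|\ell|^{1/4}$. Let $\tilde g=\omega\cdot\ell-\ii(B_i-B_j)$, where $B_0$ is replaced by $0$ if it occurs. The first and second derivatives of $\tilde g-\omega\cdot\ell$ are $O(N^{2d}w_{ij})$, hence at most $|\ell|^{1/2}$.

According as $M_{\ell ij}$ acts in dimension $1$, $2$ or $4$, the number $|\det M_{\ell ij}|$ has the form
\[
|\tilde g|,\qquad|\tilde g^2+e_1\tilde g+e_2|,\qquad|\tilde g^2|\,|\tilde g^2+e_2| .
\]
Here $e_1,e_2$ are polynomials in $\operatorname{tr}B_0$ and $\det B_0$ without constant term, so their $C^2$ norms are at most $\eps_0^{1/3}$. Thus, where the condition fails, one of at most two functions of the form $H=\tilde g^2+e_1\tilde g+e_2$ satisfies $|H|\le\delta_n^{1/2}$. We allow $e_1=e_2=0$.

Restrict to a line in the direction of $\ell$. On it $\operatorname{Re}\tilde g$ is monotone, with derivative $\asymp|\ell|$. The inequality $|H|\le\delta_n^{1/2}$ implies $|\tilde g|\le1$. So it can hold only in the interval $I=\{|\operatorname{Re}\tilde g|\le1\}$, which has length $O(1/|\ell|)$. If it holds at one point of $I$, then $|\tilde g|\le3$ on all of $I$. In that case
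\[
\operatorname{Re}H''=2\operatorname{Re}(\tilde g'^2)+O(|\ell|)\ge1\quad\text{on }I .
\]
Hence the condition fails on a set of measure $\lesssim\delta_n^{1/4}$.

There are $O(K_n^{\nu+1})$ conditions at step $n$. Since $\log K_n\lesssim\log N+n$ and $\log(1/\delta_n)=(4/3)^{3n/4}\log^{9/8}N$, the sum $\sum_nK_n^{\nu+1}\delta_n^{1/4}$ is smaller than every power of $1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $\omega\in\mathcal O_\infty$. By Lemma \ref{iter}, $u_n\to u$ at width $s_0/2$, $\eta_n\to\eta$, and $\mathcal F(u)=\eta G$. The function $U(\varphi,x)=u(\varphi,x-p(\varphi))$ is real analytic, has zero average in $x$, and satisfies
\begin{equation}\label{final}
\dot U+\mathcal DU+\partial_xP(U)-\partial_xf=\eta\cos\psi,\qquad\psi=N(x-p(\varphi))+\vartheta(\varphi).
\end{equation}
Its part with spatial frequencies $\pm N$ is $A\cos\psi$, up to an error which is $O(\eps_0^{1/3})$ in $C^1$. In particular $[U^2]\ge\bar a^2/4$.

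In case (E) we know that $\eta=0$. In case (I) let $\mathcal X=\kappa\cdot\partial_\varphi+\kappa_0\partial_x$. Multiply \eqref{final} by $\partial_x^{-1}\mathcal XU$ and average. The first two terms give quadratic forms with odd symbols, and vanish. The third gives $-[P(U)\mathcal XU]=0$. The fourth gives $[f\,\mathcal XU]=-[U\,\mathcal Xf]=0$. Hence
\[
0=\eta\,[\cos\psi\;\partial_x^{-1}\mathcal XU]=\eta\Big(\frac{[A\,\mathcal X\psi]}{2N}+o(1)\Big).
\]
By \eqref{vartheta}, $\mathcal X\psi=-\kappa_1k_1+O(N^2)$, and $|\kappa_1k_1|\asymp N^d$. Since $A=\bar a(1+o(1))$, the last bracket is nonzero, and $\eta=0$. So in both cases $U(\omega t,x)$ solves \eqref{main}.

For an integer $M$, let $\mathcal B_M$ be the set of $\omega\in\R^\nu$ for which there is no real analytic response solution with zero average in $x$ and $[U^2]\ge M$. Suppose that $\mathcal B_M$ has positive outer measure. By the Lebesgue density theorem it has a point $\bar\omega$ of outer density one, and we may take $\bar\omega$ Diophantine. The cubes $\Omega$ shrink to $\bar\omega$ as $N\to\infty$, and for large $N$ we have $\mathcal B_M\cap\Omega\subset\Omega\setminus\mathcal O_\infty$. This contradicts Theorem \ref{meas}. Hence $\bigcup_M\mathcal B_M$ is a null set.
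\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Regard $f$ as a function on $\T^{\nu+1}\times\T$ which does not depend on $\varphi_{\nu+1}$. Then (I) holds, and Theorem \ref{thm} applies.
\end{proof}

\section{Technical lemmas}

\begin{lemma}\label{fix}
A holomorphic map from the open unit ball of a complex Banach space into the closed ball of radius $1/4$ has a unique fixed point. It is the limit of the iterates of $0$, and it depends holomorphically on any parameters on which the map does.
\end{lemma}

\begin{proof}
By Cauchy's estimate the derivative has norm at most $1/3$ on the ball of radius $1/4$. Apply the contraction principle there.
\end{proof}

For integers $i\ne j$ let $q(i,j)=(\Lambda(i)-\Lambda(j))/(i-j)$, and let $q_0$ be the same quotient for the polynomial $x^d$. Thus $q_0(i,j)=d\int_0^1(j+t(i-j))^{d-1}dt$. We have
\begin{equation}\label{q}
q=q_0+O(w_{ij}^{d-3}),\qquad w_{ij}^{d-1}\lesssim q_0\le d\,w_{ij}^{d-1},\qquad q_0\ge\Big(\frac{|i-j|}2\Big)^{d-1}.
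\end{equation}
The last bound holds because, for fixed $i-j$, $q_0$ is an even convex function of $i+j$.

Call $N$ \emph{admissible} if
\[
|4nN-(d-1)l^2|\ge K^3\qquad\text{for all integers }l\text{ and }1\le n\le K .
\]

\begin{lemma}\label{div}
There are infinitely many admissible $N$. For large admissible $N$ the following hold.

\textup{(i)} There is $\bar a\in[e^{\sqrt{\log N}},2e^{\sqrt{\log N}}]$ such that, for all integers $i\ne j$,
\[
|q(i,j)+D_0(\bar a)|\gtrsim\max\big(\bar a^r,\ \bar a^{-1/4}w_{ij}^{2+\theta}\big).
\]

\textup{(ii)} If $i,j\in\Sit$ and $i-j=n+mN$, with $0<|m|\le K$ and $|n|\le K$, then
\[
\Delta_0:=\Lambda(i)-\Lambda(j)-m\Lambda(N)\quad\text{satisfies}\quad|\Delta_0|\gtrsim\max(N,w_{ij})^3 .
\]
\end{lemma}

\begin{proof}
Consider $N\in[X,2X]$, so that $K\asymp\log^2X$. There are $O(K\sqrt{KX})$ relevant pairs $(n,l)$, and each excludes $O(K^3)$ values of $N$. The total is $o(X)$.

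(i) Let $a_*=e^{\sqrt{\log N}}$. The image of $[a_*,2a_*]$ under $-D_0$ is an interval of length $\asymp a_*^{2r}$, whose points are $O(a_*^{2r})$. By \eqref{q} and $d\ge5$, if $C$ is large and $w_{ij}\ge Ca_*^{r/2}$, then $|q(i,j)+D_0(a)|\gtrsim w_{ij}^4$ for all $a\in[a_*,2a_*]$. There remain $O(a_*^r)$ pairs. So some point $-D_0(\bar a)$ of the interval is at distance $\gtrsim a_*^r$ from all their values $q(i,j)$. For these pairs $w_{ij}^{2+\theta}\lesssim a_*^{r+1/4}$, which gives the claim.

(ii) By symmetry let $m>0$. Then $w_{ij}\ge N/3$ and
\[
\Delta_0=mN\big((1+o(1))q_0(i,j)-(1+o(1))N^{d-1}\big).
\]
If $q_0(i,j)\ge2N^{d-1}$, then $\Delta_0\gtrsim Nw_{ij}^{d-1}$, which suffices. By \eqref{q} this covers $m\ge3$, and also $w_{ij}\ge CN$. It remains to prove $|\Delta_0|\gtrsim N^{d-2}$ when $m\in\{1,2\}$ and $w_{ij}\le CN$.

Let $m=1$. Then $\Delta_0=N^dg(j/N)+O(KN^{d-1})$, where $g(x)=(x+1)^d-x^d-1$. This function is strictly convex, with simple zeros at $0$ and $-1$. So $|\Delta_0|\ge N^{d-1}$ unless $j=O(K)$ or $j+N=O(K)$. In the first case $0\ne i-N=O(K)$, and $\Delta_0=dN^{d-1}(i-N)(1+o(1))$. In the second case $i=O(K)$ and $j+N\neq0$, so $\Delta_0=-dN^{d-1}(j+N)(1+o(1))$.

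Let $m=2$. Put $M=N+n/2$ and $h=(i+j)/2$. Then $\Delta_0=\Delta_1+\Delta_2$, where
\begin{align*}
\Delta_1&=2(\Lambda(M)-\Lambda(N))=dN^{d-1}n+O(K^2N^{d-2}),\\
\Delta_2&=\Lambda(M+h)+\Lambda(M-h)-2\Lambda(M).
\end{align*}
For large $N$, $\Delta_2$ is a polynomial in $h^2$ with positive coefficients and no constant term. Its first term is $\Lambda''(M)h^2$, so $\Delta_2\gtrsim N^{d-2}h^2$.

If $n>0$, the claim follows from $\Delta_1$. If $n=0$, then $h$ is a nonzero integer because $i\ne N$, and the claim follows from $\Delta_2$. If $n<0$ and $h^2\ge C'KN$ with $C'$ large, then $\Delta_2$ dominates. In the remaining case
\[
\Delta_0=\frac d4N^{d-2}\big((d-1)(2h)^2-4|n|N+O(K^2)\big),
\]
and the claim follows because $N$ is admissible.
\end{proof}

\begin{lemma}\label{subst}
Let $R(\varphi,\vartheta;\omega)$ be holomorphic in $\omega\in\Omega_\C$, with $|R|_s\le M$ in the norm \eqref{norm1}. Then, after the substitution \eqref{vartheta}, $|R|^\Omega_{s_0}\le N^CM$. The same holds for the primed norms and for functions.
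\end{lemma}

\begin{proof}
For real $\omega$ the function $\vartheta$ is real on $\R^\nu$. Its gradient is $O(N^d)$ in a strip of fixed width. So $|\operatorname{Im}\vartheta|\lesssim N^{-2}$ when $|\operatorname{Im}\varphi|_\infty\le2s_0$. The first two $\omega$-derivatives of $\vartheta$ are moderate. Estimating Fourier coefficients in this strip, we get
\[
\|e^{\ii m\vartheta}\|^\Omega_{s_0}\le N^C(1+m^2)e^{C|m|/N^2}.
\]
For $i-j=n+mN$ we have $e^{s_0|i-j|}\le e^{(|m|+|n|)/N}$. By Cauchy's estimate, the $\ell$-th Fourier coefficient of $R^m_{ij}$ has $C^2(\Omega)$ norm at most $C\rho^{-2}Me^{-s(|\ell|+|m|+|n|)}$. Summing over $\ell,m,n$ proves the lemma.
\end{proof}

\end{document}
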